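# A sharp threshold for maximum likelihood in phase synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In phase synchronization, one estimates a vector $z$ of $n$ phases from $C=zz^*+\sigma W$, where $W$ is complex Gaussian noise. Zhong and Boumal proved that the maximum likelihood estimator (MLE) can be computed efficiently for $\sigma=O(\sqrt{n/\log n})$. They asked whether a logarithmic factor is necessary, and whether second-order critical points of the likelihood are global optima. We show that the problem changes character at $\sigma=\sqrt{n/\log\log n}$, with sharp constant. Above this level, and in particular at every constant signal-to-noise ratio, distant points are nearly tied for the maximum and the MLE is chaotic. No procedure can locate it from a slightly perturbed copy of the data, and no polynomial of degree $n^{1-\varepsilon}$ computes it with nonvanishing probability. At constant signal-to-noise ratio the lower bound reaches degree $o(n)$. Below the threshold, the MLE is stable and is the only second-order critical point.

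## 1 Introduction

Let $\mathbb C_1^n$ be the set of vectors in $\mathbb C^n$ with unit-modulus entries. In phase synchronization, an unknown $z\in\mathbb C_1^n$ is observed through the Hermitian matrix
$$C=zz^*+\sigma W,$$
where the entries of $W$ above the diagonal are independent standard complex Gaussians. The MLE $\hat x$ solves
$$\max_{x\in\mathbb C_1^n}\ x^*Cx.\tag{P}$$
It is almost surely unique up to a global phase. We measure errors by
$$\operatorname{dist}(x,y)=n^{-1/2}\min_\theta\|e^{i\theta}x-y\|_2,$$
and write $\lambda=\sqrt n/\sigma$ for the signal-to-noise ratio.

Although (P) is nonconvex, Bandeira, Boumal and Singer [BBS17] showed that its semidefinite relaxation is tight for $\sigma=O(n^{1/4})$. Zhong and Boumal [ZB18] extended this to $\sigma=O(\sqrt{n/\log n})$, and proved that the generalized power method finds $\hat x$ in the same range. Since nontrivial estimation is possible for every constant $\lambda>1$, they asked whether a logarithmic factor is needed to compute $\hat x$ efficiently. Our first result says that, for low-degree algorithms, a diverging factor is unavoidable.

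**Theorem 1.** *Fix $\varepsilon>0$ and let $\sigma\ge(1+\varepsilon)\sqrt{n/\log\log n}$. There is $\delta_n=n^{-o(1)}$ such that every polynomial map $f$ of degree at most $n^{1-\varepsilon}$ with $\mathbb E\|f(C)\|^2=O(n)$ satisfies*
$$\mathbb P\big(\operatorname{dist}(f(C),\hat x)\le\delta_n\big)\to0 .$$
*If $\lambda$ is bounded, then $\delta_n$ can be a positive constant and the degree can be any $o(n)$.*

This is strong low-degree hardness in the sense of Huang and Sellke [HS25], who build on [GJW20]. Such bounds are unconditional for the stated class of algorithms. For general polynomial-time algorithms they are evidence of hardness, not a proof. We derive Theorem 1 from a statement that puts no limit on computation: refreshing a tiny fraction of the noise makes $\hat x$ impossible to locate.

The obstruction concerns the MLE itself. Estimating $z$ at the minimax rate is tractable whenever $\lambda\to\infty$ [GZ21], and the semidefinite relaxation approximates $\hat x\hat x^*$ with mean squared error $O(e^{-\lambda^2/8}+n^{-10})$ [Zha25]. Our barrier appears at an accuracy that is doubly exponentially small in $\lambda^2$.

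The second question in [ZB18] is whether every second-order critical point of (P) is a global optimum. This was shown for $\sigma=O(n^{1/6})$ in [Bou16] and for $\sigma=O(n^{1/4})$ in [LYS17]. A deterministic criterion of McRae [McR25], which extends [RW24], gives it for $\sigma\le c\sqrt{n/\log n}$ when applied to the dual certificate of [ZB18]. That route requires a tight relaxation. We use no certificate, and reach the threshold of Theorem 1.

**Theorem 2.** *Fix $\varepsilon>0$ and let $\sigma\le(1-\varepsilon)\sqrt{n/\log\log n}$. With high probability, $\hat x$ is the only second-order critical point of (P), up to phase.*

In this regime we also show that $\hat x$ is stable under perturbations and well approximated by low-degree polynomials. The constant $1$ in the threshold is therefore sharp.

### The difficulty: weak local fields

We first give a heuristic for the threshold. Each entry of $\hat x$ is roughly the phase of a local field $h\approx\lambda+g$, with $g$ a standard complex Gaussian. The map $h\mapsto h/|h|$ amplifies perturbations by $1/|h|$ in one of two real directions. One therefore expects stability when $\frac12\mathbb E|h|^{-2}<1$.

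This is the zero-temperature form of the de Almeida–Thouless condition [AT78]. For planar spins the expectation diverges logarithmically, as is known in physics; see [SY10, FNPR21]. The density of $h$ at the origin is about $e^{-\lambda^2}$. Cutting the divergence off at $|h|=n^{-1/2}$ gives $e^{-\lambda^2}\log n$, which is of order one when $\lambda^2=\log\log n$.

### Turning the leave-one-out argument around

The analysis in [ZB18] shows that deleting one row of the noise barely moves $\hat x$. We use this property as a hypothesis to be refuted. If $\hat x$ beats all distant points by a large margin, then deleting a row cannot move it far. Gaussian integration by parts then forces the optimal value to be as large as the "replica-symmetric" prediction. But a Gaussian comparison shows that the optimal value is strictly smaller.

The comparison is a version of Guerra's bound [Gue03], in the form of [ASS03]. Its use beyond the de Almeida–Thouless line follows Toninelli [Ton02]. Chaos and multiple near-optima in spin glasses were established in [Cha09, CHL18]. Here the near-optima lie within $O(1)$ of the maximum at fixed $\lambda$, and this precision is what gives hardness up to degree $o(n)$.

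### Analysis of a typical local maximum

For Theorem 2 we use the Kac–Rice formula, as in work on landscape trivialization on spheres [FLD14, BCNS22]. We never evaluate the Kac–Rice integral. Instead, we show that a local maximum drawn from the normalized Kac–Rice measure is global with probability $1-o(1)$. Each instance has only one global maximum, so the expected number of local maxima is $1+o(1)$.

## 2 Main results

Throughout, $K$ and $c$ are positive absolute constants that may change from line to line. Unmarked norms are Euclidean or operator norms. The map $\mathcal P$ sends $h$ to $h/|h|$ entrywise, with $\mathcal P0=1$.

**Normalization.** Conjugation by $\operatorname{diag}(z)$ preserves the law of the noise, so we take $z=\mathbf 1$. The diagonal of $C$ only shifts the objective by a constant. We may thus work with
$$A=\tfrac\lambda n\mathbf 1\mathbf 1^T+G,\qquad H(x)=\tfrac12x^*Ax,$$
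where $G$ is Hermitian with density proportional to $e^{-n\|G\|_F^2/2}$. Off the diagonal, $A=C/(\sigma\sqrt n)$. The log-likelihood is $2\lambda H$ plus a constant.

**Near-ties.** Define
$$\Gamma(\delta)=2\max H-\max\{H(x)+H(y):\ x,y\in\mathbb C_1^n,\ \operatorname{dist}(x,y)\ge\delta\}.$$

**Theorem 3.** *There is an absolute constant $K_0$ such that, with $\delta=\exp(-K_0e^{\lambda^2})$, for all $n\ge2$, $\lambda\ge0$ and $T>0$,*
$$\mathbb P(\Gamma(\delta)\ge T)\le\delta^{-1/2}\big(T^{-1}+n^{-1/4}\big).$$

For fixed $\lambda$, then, some point at distance $\delta/2$ or more from $\hat x$ has a log-likelihood within $O_{\mathbb P}(1)$ of the maximum.

**Stable algorithms.** For $t\in(0,1]$, let $C_t=zz^*+\sigma(\sqrt{1-t}\,W+\sqrt t\,W')$, where $W'$ is an independent copy of $W$. Polynomials are taken in the real and imaginary parts of the data. Their coefficients may depend on $z$, on $\sigma$ and on independent randomness.

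**Theorem 4.** *Let $\delta$ be as in Theorem 3, and let $\hat x$ be the MLE for $C$.*

*(a) If $y\in\mathbb C^n$ is any function of $C_t$, $z$ and independent randomness, then*
$$\mathbb P(\operatorname{dist}(y,\hat x)\le\delta/8)\le K\delta^{-2}(tn)^{-1/4}.$$

*(b) If $f$ is a polynomial map of degree at most $D$ and $\mathbb E\|f(C)\|^2\le Mn$, with $D,M\ge1$, then*
$$\mathbb P(\operatorname{dist}(f(C),\hat x)\le\delta/16)\le K\delta^{-2}(MD/n)^{1/5}.$$

If $\log\log n-\lambda^2\to\infty$, then $\delta=n^{-o(1)}$. Theorem 1 follows.

**The landscape.** The next result contains Theorem 2.

**Theorem 5.** *Suppose $\lambda-\sqrt{\log\log n}\to\infty$.*

*(a) With probability $1-o(1)$, $\hat x$ is the only second-order critical point up to phase, and*
$$H(\hat x)-H(y)\ge\tfrac n{16}\operatorname{dist}(y,\hat x)^3\qquad\text{for all }y\in\mathbb C_1^n.\tag{1}$$

*(b) With probability $1-o(1)$, the MLE for $C_t$ is within distance $Kt^{1/4}$ of $\hat x$. If $D\to\infty$, there is a polynomial map $f$ of degree at most $D$, with $\mathbb E\|f(C)\|^2\le n$, such that $\operatorname{dist}(f(C),\hat x)\le KD^{-1/8}$ with probability $1-o(1)$.*

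For instance, degree $\sqrt n$ achieves accuracy $O(n^{-1/16})$ below the threshold. Above it, the same degree cannot achieve accuracy $n^{-a}$ for any $a>0$.

**Tools.** Besides Gaussian integration by parts, concentration and the Poincaré inequality, we use three standard facts.

- **(F1)** (Sudakov–Fernique; see [AT07].) If Gaussian processes $\mathcal X,\mathcal Y$ have the same mean and $\mathbb E(\mathcal X_s-\mathcal X_t)^2\le\mathbb E(\mathcal Y_s-\mathcal Y_t)^2$ for all $s,t$, then $\mathbb E\sup\mathcal X\le\mathbb E\sup\mathcal Y$.
- **(F2)** Let $Y$ have density proportional to $\psi(y)e^{-a\|y-y_0\|^2/2}$, with $\psi$ log-concave. Then $\operatorname{Cov}Y\preceq I/a$ [BL76]. For $1$-Lipschitz $\Phi$, $\mathbb P(\Phi(Y)>\mathbb E\Phi(Y)+s)\le e^{-as^2/2}$ [Led01]. For convex $\Phi$, $\mathbb E\Phi(Y-\mathbb EY)\le\mathbb E\Phi(Y_0)$, where $Y_0\sim N(0,I/a)$ [Har04].
- **(F3)** $\mathbb P(\|G\|>s)\le2e^{-cns^2}$ for $s\ge K$.

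## 3 Proof organization for the hard regime

### An upper bound on the optimal value

For $b\ge0$ and a standard complex Gaussian $g$, set
$$F(b)=\frac1n\max_{x\in\mathbb C_1^n}\Big(\tfrac12x^*Gx+b\,|\mathbf 1^Tx|\Big),\qquad R(b)=\mathbb E|b+g|.$$
The function $R$ is the replica-symmetric prediction for $F$. It is too large for every $b$.

**Lemma 6.** *There is an absolute constant $K_1$ such that $\mathbb EF(b)\le R(b)-\exp(-K_1e^{\lambda^2})$ for all $n$ and all $b\in[0,\lambda]$.*

### Auxiliary problems under a large margin

Put $\Lambda=1+\lambda$, $\epsilon=\delta^{1/6}$ and $\Gamma=\Gamma(\delta)$. We select instances with a large margin by a Lipschitz weight:
$$\omega=\min(1,\Gamma/T),\qquad p=\mathbb E\omega,\qquad\langle Y\rangle=\mathbb E[\omega Y]/p.$$
Since $\mathbb P(\Gamma\ge T)\le p$, it suffices to derive a contradiction from
$$p>\epsilon^{-3}\big(T^{-1}+n^{-1/4}\big).\tag{2}$$

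For $j<n$, let $y^j$ maximize $H$ over vectors whose $j$th entry is zero and whose other entries have unit modulus. Fix global phases by $\hat x_n=y^j_n=1$. Let $\mathbb E_j$ integrate out row and column $j$ of $G$. The vector $y^j$ does not depend on that row, so
$$h_j:=(Ay^j)_j=\lambda m_j+g_j,\qquad m_j=\mathbf 1^Ty^j/n,$$
where, under $\mathbb E_j$, the variable $g_j$ is a centered complex Gaussian of variance $1-1/n$.

Let $\phi(h)=h/\max(|h|,\epsilon)$. Set $v_j=\phi(h_j)$ for $j<n$, and $v_n=0$. Under (2), both $v$ and $y^j$ approximate $\hat x$.

**Lemma 7.** *Under (2), $\langle\|\hat x-v\|^2\rangle+\langle\|\hat x-y^j\|^2\rangle\le K\Lambda\epsilon^2n$ for every $j<n$.*

The product $\bar v_jv_k$ is Lipschitz in $G_{jk}$, even though $\hat x$ may be discontinuous in the data. This allows integration by parts.

**Lemma 8.** *Let $\hat b=\lambda|\mathbf 1^T\hat x|/n$. Under (2), $\langle F(\hat b)\rangle\ge\langle R(\hat b)\rangle-K\Lambda^2\sqrt\epsilon$.*

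### Reaching a contradiction

Each $F(b)$ has variance at most $1/(4n)$, and $F$ is $1$-Lipschitz in $b$. A grid of mesh $n^{-1/4}$ gives
$$\mathbb E\sup_{0\le b\le\lambda}|F(b)-\mathbb EF(b)|\le K\Lambda n^{-1/4}.$$
By Lemma 6 and (2),
$$\langle F(\hat b)\rangle\le\langle R(\hat b)\rangle-\exp(-K_1e^{\lambda^2})+K\Lambda\epsilon^3 .$$
Comparing with Lemma 8 gives $\exp(-K_1e^{\lambda^2})\le K\Lambda^2\delta^{1/12}$. This is false when $K_0$ is large enough, which proves Theorem 3. The appendix deduces Theorem 4 from it.

## 4 Proof organization for the benign regime

Write $\lambda_n=\sqrt{\log\log n}$. In this section $\lambda-\lambda_n\to\infty$ and $\lambda\le n^{2/5}$. Larger $\lambda$ is treated directly in the appendix.

### The law of a local maximum

For $x\in\mathbb C_1^n$, let $\xi=\bar x$ and $B=\operatorname{diag}(x)^*A\operatorname{diag}(x)$. Then $B=\frac\lambda n\xi\xi^*+\tilde G$, with $\|\tilde G\|=\|G\|$. In angular coordinates the gradient of $H$ is $\operatorname{Im}B\mathbf 1$. So $x$ is critical exactly when $\mu:=B\mathbf 1$ is real, and the Hessian is then $-L$, where
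$$L=\operatorname{diag}(\mu)-\operatorname{Re}B.$$

We regard $L$ as an operator on $V=\mathbf 1^\perp\subset\mathbb R^n$, and let $P$ be the projector onto $V$. Write $\det^+L$ for $\det L$ if $L\succ0$, and for $0$ otherwise. This function is log-concave and locally Lipschitz.

Let $N$ be the number of local maxima up to phase. Give each one a uniformly random global phase, and define the probability measure
$$\mathbb Q(\,\cdot\,)=\mathbb E\,\#\{\text{local maxima with }(\xi,B)\in\cdot\,\}\big/\,\mathbb EN.$$

**Lemma 9.** *Almost surely, all critical points are nondegenerate modulo phase, and $1\le N\le4^n$. On $\mathbb C_1^n\times\{B\text{ Hermitian}:B\mathbf 1\text{ real}\}$, the measure $\mathbb Q$ has density proportional to*
$$\det{}^+L\cdot\exp\big(-\tfrac n2\|B\|_F^2+\lambda\,\xi^*B\xi\big).\tag{3}$$

In particular, second-order critical points and local maxima coincide. The pair $(\mu,PBP)$ gives linear coordinates for $B$.

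### Resampling one phase

Let $p_j=Pe_j/\|Pe_j\|$. Let $\Pi_j$ project onto the orthogonal complement of $p_j$ in $V$, and let $L_j$ be the compression of $L$ to that subspace. With $\eta=n^{-2/3}$, define
$$w_j=\Pi_jLp_j,\qquad b_j=\lambda\,p_j^TB\,\Pi_j\xi,\qquad r_j=\frac1{p_j^TL^{-1}p_j},\qquad r_j^\eta=\frac1{p_j^T(L+\eta)^{-1}p_j}.$$
The Schur complement formula gives $r_j^\eta\ge r_j+\eta$, and
$$r_j=(1-\tfrac1n)\mu_j-\Sigma_j,\qquad\Sigma_j=p_j^TBp_j+w_j^TL_j^{-1}w_j-\frac{\sum_{k\ne j}\mu_k}{n(n-1)}.\tag{4}$$
Let $\mathcal F_j$ be generated by $PBP$ and $(\mu_k,\xi_k)_{k\ne j}$. Since $\Pi_je_j=0$, the quantities $L_j,w_j,b_j,\Sigma_j$ are $\mathcal F_j$-measurable.

**Lemma 10.** *Let $\mu_{\rm av}=\mathbf 1^T\mu/n$. The event $\mathcal E$ on which all of the following hold has $\mathbb Q$-probability $1-o(1)$:*
$$\|G\|,\ \ \|PBP\|,\ \ |\mu_{\rm av}-\lambda|,\ \ \max_j(-\mu_j)\le K,\qquad\lambda\|P\xi\|,\ \ \|P\mu\|\le K\sqrt n,\tag{5}$$
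$$\operatorname{tr}(L+\eta)^{-1}\le Kn,\qquad\max_jw_j^T(L_j+\eta)^{-1}w_j\le K.\tag{6}$$

The quantity $r_j$ plays the role of $|h|$ in the heuristic. The next lemma, an averaging argument in the spirit of Wegner [Weg81], is where the threshold enters.

**Lemma 11.** *There is $\epsilon_n\to0$ such that $\mathbb Q[(r_j^\eta)^{-2}1_{\mathcal E}\mid\mathcal F_j]\le\epsilon_ne^{4|b_j|}$ for all $j$.*

Summing over $j$ shows that few multipliers $\mu_j$ are close to being unstable.

**Lemma 12.** *There is $\epsilon\to0$ such that, with $\mathbb Q$-probability $1-o(1)$, some $\chi\in[0,1]$ satisfies*
$$s_j:=\mu_j-\chi>0\ \ \text{for all }j,\qquad\frac1n\sum_j\frac1{s_j^2}\le\epsilon^2,\qquad\frac1{2n}\sum_j\frac1{s_j}\le\chi+\frac1{\sqrt n}.\tag{7}$$

### Verifying global optimality

Write a competitor as the entrywise product $x\circ v$, with $v\in\mathbb C_1^n$. Choose its phase so that $\rho:=\mathbf 1^Tv/n\ge0$, and let $\tau=\operatorname{dist}(x,x\circ v)=\sqrt{2(1-\rho)}$. At a critical point,
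$$H(x)-H(x\circ v)=\tfrac12(Pv)^*(\operatorname{diag}(\mu)-B)(Pv),\qquad\|Pv\|^2=\tfrac{1+\rho}2\,n\tau^2.\tag{8}$$
Given $(\xi,\mu)$, the matrix $PBP$ is a Gaussian reweighted by a log-concave function. This lets us bound (8) over all $v$ by Gaussian comparison.

**Lemma 13.** *With $\mathbb Q$-probability $1-o(1)$, inequality (1) holds with $x$ in place of $\hat x$.*

Call this event $\mathcal G$. In any instance, only the global maximum can satisfy it. Hence
$$\mathbb EN\cdot\mathbb Q(\mathcal G)=\mathbb P\big((1)\text{ holds}\big)\le1.$$
Since $N\ge1$, we get $\mathbb EN\to1$ and $\mathbb P((1)\text{ holds})\to1$. Finally, $\mathbb P(N\ge2)\le\mathbb EN-1\to0$. This proves Theorem 5(a) for $\lambda\le n^{2/5}$.

## 5 Conclusions and perspectives

The MLE undergoes a sharp transition at $\sigma=\sqrt{n/\log\log n}$. Below it, the likelihood has a single local maximum, which is stable. Above it, distant points are nearly tied, and low-degree and noise-stable algorithms fail.

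Several questions remain. Above the threshold we prove that the growth condition (1) fails, but not that exact spurious local maxima exist with high probability. Below it we give no running time for local search. A hardness result based on a reduction would complement Theorem 4. Finally, both halves of the proof use Gaussian noise in an essential way, so sub-Gaussian noise and the groups $SO(d)$ will need further ideas.

## Appendix A. Proofs

### Proofs for Section 3

**Proof of Lemma 6.** Fix $s\in(0,1)$ and $\gamma>0$, and let $q=1-s$. Let $(u_\alpha)$ be a Poisson process on $\mathbb R$ with intensity $\gamma e^{-\gamma u}du$. For i.i.d. marks $Y_\alpha$, the points $u_\alpha+Y_\alpha$ form a copy of this process shifted by $\gamma^{-1}\log\mathbb Ee^{\gamma Y}$.

Take independent standard real Gaussians $\zeta_\alpha$ and standard complex Gaussian vectors $g^0,g^\alpha$. Define
$$\mathcal X(x,\alpha)=\tfrac12x^*Gx+\tfrac12\sqrt{n(1-q^2)}\,\zeta_\alpha,\qquad\mathcal Y(x,\alpha)=\operatorname{Re}\,x^*(\sqrt q\,g^0+\sqrt s\,g^\alpha).$$
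Compare the mean-square increments between $(x,\alpha)$ and $(x',\alpha')$, with $\varrho=x^*x'/n$. That of $\mathcal Y$ exceeds that of $\mathcal X$ by $\frac n2|\varrho-1|^2$ if $\alpha=\alpha'$, and by $\frac n2|\varrho-q|^2$ otherwise.

Add $u_\alpha+b\operatorname{Re}\mathbf 1^Tx$ to both processes and apply (F1) conditionally on $(u_\alpha)$. The shift property gives
$$\mathbb EF(b)\le\frac1\gamma\,\mathbb E\log\mathbb E_1e^{\gamma|h|}-\frac\gamma8(1-q^2),\qquad h=b+\sqrt q\,g_0+\sqrt s\,g_1,$$
where $g_0,g_1$ are standard complex Gaussians and $\mathbb E_1$ integrates out $g_1$.

Take $\gamma=s$. Given $g_0$, the variable $|h|-\mathbb E_1|h|$ is sub-Gaussian at scale $\sqrt s$. Expanding the exponential to second order yields
$$\mathbb EF(b)\le R(b)+\frac s2\Big(\mathcal V-\frac s2+\frac{s^2}4\Big)+Ks^{7/2},\qquad\mathcal V=\mathbb E\operatorname{Var}_1|h|.\tag{9}$$

To bound $\mathcal V$, let $k=b+\sqrt{1-u}\,g_0$ and let $g_2$ be another independent standard complex Gaussian. Put
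$$J(u)=\mathbb E\big|\mathcal P(k+\sqrt u\,g_1)-\mathcal P(k+\sqrt u\,g_2)\big|^2.$$
The gradient of $|\cdot|$ is $\mathcal P$, so Gaussian interpolation gives $\mathcal V=\frac12\int_0^s(1-\frac12J(u))\,du$.

When $|k|\ge\sqrt u$, the component of $\mathcal P(k+\sqrt u\,g_1)$ orthogonal to $k$ has conditional mean zero and variance at least $cu/|k|^2$. For $u\le1/(2\Lambda^2)$, the density of $k$ on the disc $|k|\le1/\Lambda$ is at least $ce^{-\lambda^2}$. Integrating over $\sqrt u\le|k|\le1/\Lambda$, we find
$$J(u)\ge c\,e^{-\lambda^2}u\log\frac1{\Lambda^2u}.$$

Choose $s=\exp(-Ke^{\lambda^2})$ with $K$ large. Then $J(u)\ge4u$ on $(0,s]$, so $\mathcal V\le s/2-s^2/2$. Now (9) gives $\mathbb EF(b)\le R(b)-s^3/16$. ∎

**Proof of Lemma 7.** *The weight is insensitive to one row.* In Frobenius norm, $\Gamma$ is a $2n$-Lipschitz function of $G$, so $\omega$ is $(2n/T)$-Lipschitz. Each entry lies in at most two of the sets "row and column $j$". The Poincaré inequality and symmetry therefore give $\mathbb E(\omega-\mathbb E_j\omega)^2\le8/T^2$. Since $\mathbb E[\omega(Y-\mathbb E_jY)]=\mathbb E[(\omega-\mathbb E_j\omega)Y]$, assumption (2) implies
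$$|\langle Y\rangle-\langle\mathbb E_jY\rangle|\le3\epsilon^3(\mathbb EY^2)^{1/2}.\tag{10}$$
It also implies $n\ge\epsilon^{-12}$ and $p\ge n^{-1/4}$. Hence $\langle\|G\|^2\rangle\le K$ by (F3).

*Proximity.* Let $x^{\setminus j}$ denote $x$ with its $j$th entry set to zero. Then
$$H(x)=H(x^{\setminus j})+\operatorname{Re}\big(\bar x_j(Ax^{\setminus j})_j\big)+\tfrac12A_{jj}.\tag{11}$$
Put $\ell_j=|(A\hat x^{\setminus j})_j|$. We have $\sum_j\ell_j^2\le4n\|A\|^2$, so by symmetry $\mathbb E\ell_j$ and $\langle\ell_j\rangle$ are at most $K\Lambda$.

By (11), completing $y^j$ with its best $j$th entry gives a feasible point of value at least $H(\hat x)-\ell_j$. So if $\Gamma>\ell_j$, the event
$$S_j=\{\operatorname{dist}(\hat x^{\setminus j},y^j)\le\delta\}$$
holds. Off $S_j$ we have $\omega\le\ell_j/T$, and thus $\langle1_{S_j^c}\rangle\le K\Lambda\epsilon^3$.

On $S_j$, let $e^{i\theta}$ attain this distance, and set $x'=e^{i\theta}\hat x$. The variables $|x'_k-y^j_k|$, $k\ne j$, do not depend on how the phases were normalized. They are therefore exchangeable under the weight $\omega1_{S_j}$. Their squares sum to at most $\delta^2n$. Taking $k=n$ gives
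$$\langle|e^{i\theta}-1|^21_{S_j}\rangle\le2\delta^2.\tag{12}$$
The bound on $\|\hat x-y^j\|$ follows.

*Alignment with the field.* Let $\mathcal B$ be the set of feasible points of the $j$th auxiliary problem within Euclidean distance $\delta\sqrt n$ of $y^j$. For $|\zeta|=1$, define
$$\Psi(\zeta)=\max_{y\in\mathcal B}\Big[H(y)+\operatorname{Re}\big(\bar\zeta\,(G(y-y^j))_j\big)\Big].$$
Under $\mathbb E_j$, the law of $\Psi(\zeta)$ does not depend on $\zeta$, because row $j$ is rotation invariant. Also $\Psi(\zeta)$ is sub-Gaussian around its mean at scale $\delta$.

Let $O_j$ be the oscillation of $\Psi$ over the $\lceil1/\delta\rceil$th roots of unity. Then $\mathbb E_jO_j^2\le K\delta^2\log(1/\delta)\le K\delta$, and (10) gives $\langle O_j\rangle\le K\epsilon^3$.

For $y\in\mathcal B$, the number $(Ay)_j$ differs from $h_j+(G(y-y^j))_j$ by at most $\lambda\delta$. Work on $S_j$, and let $\zeta,\zeta'$ be the roots of unity nearest to $x'_j$ and to $\mathcal Ph_j$. By (11),
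$$\Psi(\zeta')+\operatorname{Re}(\bar\zeta'h_j)-\lambda\delta\ \le\ \max H-\tfrac12A_{jj}\ \le\ \Psi(\zeta)+\operatorname{Re}(\bar\zeta h_j)+\lambda\delta+\pi\delta\ell_j .$$
Consequently,
$$\tfrac12|h_j|\,|x'_j-\mathcal Ph_j|^2=|h_j|-\operatorname{Re}(\bar x'_jh_j)\le O_j+K\delta(\lambda+\ell_j+|h_j|).$$
On $\{|h_j|>\epsilon\}$ we have $v_j=\mathcal Ph_j$, and we divide by $|h_j|$. The complementary event has weight $\langle1_{|h_j|\le\epsilon}\rangle\le K\epsilon^2$, by (10). Together with (12), this gives $\langle|\hat x_j-v_j|^2\rangle\le K\Lambda\epsilon^2$. Sum over $j<n$, and note that the last coordinate contributes $1\le\epsilon^2n$. ∎

**Proof of Lemma 8.** The Wirtinger derivative $\phi'=\partial\phi/\partial h$ equals $1/\epsilon$ for $|h|<\epsilon$ and $1/(2|h|)$ for $|h|>\epsilon$. It is positive, and $(\phi')^2\le1/(\epsilon|h|)$. By (10), $\langle\phi'(h_k)^2\rangle\le K/\epsilon$.

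For $j\ne k$, neither $y^j$ nor $y^k$ depends on $G_{jk}$. So $Y=\omega\bar v_jv_k$ is Lipschitz in that entry, and $\mathbb E[G_{jk}Y]=\frac1n\mathbb E[\partial Y/\partial\bar G_{jk}]$.

Sum this identity over $j\ne k$. The terms where the derivative falls on $\omega$ add up to $1/n$ times a directional derivative of $\omega$, in a direction of Frobenius norm at most $n$. Their total is at most $2n/T$ in absolute value. The diagonal of $G$ contributes $O(\sqrt n)$. Using (2),
$$\Big\langle\frac{v^*Gv}{2n}\Big\rangle=\frac1n\sum_{k<n}\Big\langle\phi'(h_k)\operatorname{Re}\frac{v^*y^k}n\Big\rangle+O(\epsilon^3).$$
By Lemma 7 and Cauchy–Schwarz, we may replace $v^*y^k/n$ by $1$ and $v^*Gv$ by $\hat x^*G\hat x$, at a cost of $K\sqrt{\Lambda\epsilon}$.

Integration by parts in $g_k$ gives $\mathbb E_k\operatorname{Re}(\bar v_kg_k)=(1-\frac1n)\mathbb E_k\phi'(h_k)$. Applying (10) to both sides, we obtain
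$$\Big\langle\frac{\hat x^*G\hat x}{2n}\Big\rangle\ge\frac1n\sum_{k<n}\langle\operatorname{Re}(\bar v_kg_k)\rangle-K\sqrt{\Lambda\epsilon}.$$

Let $\hat m=\mathbf 1^T\hat x/n$. Lemma 7 also gives
$$\langle\lambda|\hat m|^2\rangle\ge\frac1n\sum_{k<n}\langle\operatorname{Re}(\bar v_k\lambda m_k)\rangle-K\Lambda^2\epsilon.$$
Add the last two inequalities. Since $F(\hat b)\ge\hat x^*G\hat x/(2n)+\lambda|\hat m|^2$ and $\operatorname{Re}(\bar v_kh_k)\ge|h_k|-\epsilon$,
$$\langle F(\hat b)\rangle\ge\frac1n\sum_{k<n}\langle|h_k|\rangle-K\Lambda^2\sqrt\epsilon.$$
Finally, $\mathbb E_k|h_k|\ge R(\lambda|m_k|)-1/n$, and $R$ is $1$-Lipschitz. One more use of (10) and Lemma 7 completes the proof. ∎

### Proofs for Section 4

**Proof of Lemma 9.** Fix $x_n=1$, and consider the map $(x,B)\mapsto\operatorname{diag}(x)B\operatorname{diag}(x)^*$, for Hermitian $B$ with $B\mathbf 1$ real. Its domain and target both have dimension $n^2$. The preimages of $A$ are its critical points.

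Varying the angles of $x$ by $\varphi$ produces, up to conjugation, the matrix $i[\operatorname{diag}(\varphi),B]$. Its component transverse to the space of admissible $B$ is measured by
$$\operatorname{Im}\big(i[\operatorname{diag}(\varphi),B]\mathbf 1\big)=L\varphi.$$
So the Jacobian is a constant multiple of $|\det L|$. Sard's theorem gives nondegeneracy. The area formula gives (3), because $\|G\|_F^2=\|B\|_F^2-\frac{2\lambda}n\xi^*B\xi+\lambda^2$.

In real coordinates, critical points solve $2(n-1)$ quadratic equations in as many unknowns. Bézout's theorem bounds the number of nondegenerate solutions by $4^{n-1}$. ∎

**Proof of Lemma 10.** We have $\mathbb Q(\|G\|>K)\le4^n\,\mathbb P(\|G\|>K)\le e^{-n}$ for large $K$, by (F3).

*The remaining bounds in (5).* These are deterministic consequences of $\|G\|\le K$ and second-order criticality, as in [Bou16]. Let $m=\mathbf 1^T\xi/n$, and rotate so that $m\ge0$. Then
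$$\mu=\lambda m\xi+\tilde G\mathbf 1,\qquad\mu_{\rm av}=\lambda m^2+O(1).$$
As an $n\times n$ matrix, $L\succeq0$. Testing with $\xi$ gives
$$0\le\xi^*L\xi\le\lambda nm^2-\tfrac12\lambda n+2n\|G\|,$$
so $m\ge1/2$. Testing with $e_j$ gives $\mu_j\ge B_{jj}\ge-\|G\|$.

Since $\big||\mu_j|-\lambda m\big|\le|(\tilde G\mathbf 1)_j|$, it follows that
$$\lambda m|\xi_j-1|\le2|(\tilde G\mathbf 1)_j|+2\|G\|.$$
Hence $\|P\xi\|\le\|\xi-\mathbf 1\|\le K\sqrt n/\lambda$, and $1-m^2\le K/\lambda^2$. The other bounds in (5) follow.

*The trace.* The translation $B\mapsto B+\frac\eta n\mathbf 1\mathbf 1^T$ replaces $L$ by $L+\eta$. When (5) holds, it increases the logarithm of (3) by at least
$$\eta\operatorname{tr}(L+\eta)^{-1}-n\eta(\mu_{\rm av}-\lambda m^2)-\tfrac12n\eta^2\ \ge\ \eta\operatorname{tr}(L+\eta)^{-1}-Kn\eta.$$
Translations preserve Lebesgue measure, and $\mathbb Q$ has total mass one. So the event that (5) holds and the trace exceeds $(K+1)n$ has probability at most $e^{-n\eta}$.

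*The law of one column.* Let $\mathcal E_j$ be the event
$$\lambda\|\Pi_j\xi\|,\ \|\Pi_j\mu\|\le K\sqrt n,\qquad\Big|\sum_{k\ne j}\mu_k\Big|\le K\lambda n,\qquad\operatorname{tr}(L_j+\eta)^{-1}\le Kn.$$
It depends only on $L_j$ and $(\mu_k,\xi_k)_{k\ne j}$. For suitable $K$, it is implied by (5) and the trace bound.

Let $\xi^\perp=P\xi$. By (3), given $(\xi,\mu)$, the matrix
$$Y=PBP-\tfrac\lambda n\xi^\perp(\xi^\perp)^*\quad\text{has density proportional to}\quad\det{}^+L\cdot e^{-n\|Y\|_F^2/2}.\tag{13}$$
Condition further on every block of $PBP$ except the column $\Pi_jBp_j$ and its adjoint. The imaginary part of this column is Gaussian with covariance $I/(2n)$. It is independent of the real part, which determines $w_j$. The density of $w_j$ is proportional to
$$\big(p_j^TLp_j-w^TL_j^{-1}w\big)_+\,e^{-n\|w-\nu\|^2},\qquad\nu=\Pi_j\big(\operatorname{diag}(\mu)-\tfrac\lambda n\operatorname{Re}\xi\xi^*\big)p_j.$$
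We have $\|\Pi_j\operatorname{diag}(\mu)p_j\|\le2\|\Pi_j\mu\|/n$ and $|p_j^T\xi|\le3$. So on $\mathcal E_j$, both $\nu$ and the mean of the imaginary part have norm at most $K/\sqrt n$.

The first factor of the density is even and log-concave. Hence the map from $\nu$ to the conditional mean of $w_j$ is odd. Its Jacobian is $2n\operatorname{Cov}(w_j)$, which is at most $I$ by (F2). The conditional mean therefore has norm at most $\|\nu\|$. By (F2) again, on $\mathcal E_j$ and for any matrix $U$ fixed by the conditioning,
$$\mathbb Q\Big(\|Uw_j\|>\frac{K\|U\|_F+s\|U\|}{\sqrt n}\ \Big|\ \cdot\Big)\le e^{-s^2},\qquad\mathbb Q\big[e^{8|b_j|}\mid\cdot\,\big]\le K.\tag{14}$$
Take $U=(L_j+\eta)^{-1/2}$ and $s=\sqrt{n\eta}=n^{1/6}$. A union bound over $j$ proves the last bound in (6). ∎

**Proof of Lemma 11.** Let $\kappa=c(\lambda-\lambda_n)$, with $c$ small, so that $\kappa\to\infty$. On $\mathcal E\cap\{\mu_j\ge\kappa\}$, the Schur complement formula and (6) give $r_j^\eta\ge(1-\frac1n)\mu_j-K\ge\kappa/2$.

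Now fix a point of $\mathcal E$ with $\mu_j<\kappa$. There $0<r_j\le K\kappa$. We bound the conditional density of $(\mu_j,\xi_j)$ at this point by finding much heavier points with the same $\mathcal F_j$-data. Let $m=\mathbf 1^T\xi/n$.

First replace $\xi_j$ by any $\xi_j'$ in the arc of length $1/\lambda$ centered at $\mathcal Pm$. This does not change $L$. We have
$$(B\xi)_j=m\mu_j+\tfrac1n\mu^TP\xi+\sqrt{1-\tfrac1n}\,\big((p_j^TBp_j)(p_j^T\xi)+b_j/\lambda\big),$$
so (5) gives $|\sum_{k\ne j}B_{jk}\xi_k|\le K\kappa+|b_j|/\lambda$. The exponent in (3) thus decreases by at most $K\kappa\lambda+4|b_j|$.

Next increase $\mu_j$ by $a\in[\lambda,\lambda+1]$. This adds to $B$ the matrix
$$a\Big(\frac{e_j\mathbf 1^T+\mathbf 1e_j^T}n-\frac{\mathbf 1\mathbf 1^T}{n^2}\Big).$$
If $m'$ is the new average of $\xi$, the exponent increases by
$$a(\mu_{\rm av}-2\mu_j)-(1-\tfrac1{2n})a^2+\lambda a\big(2\operatorname{Re}(\bar\xi_j'm')-|m'|^2\big).\tag{15}$$
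Here $\mu_{\rm av}\ge\lambda-K$, $|m'|\le1$ and $\operatorname{Re}(\bar\xi_j'm')\ge1-K/\lambda^2$. So (15) is at least $2\lambda a-a^2-K\kappa\lambda$, which is at least $\lambda^2-1-K\kappa\lambda$. By (4), the determinant is multiplied by at least $\lambda/(2r_j)$.

The new values $(\mu_j+a,\xi_j')$ fill a set of measure $1/\lambda$. The conditional density at the original point is therefore at most
$$K\,r_j\exp\big(-\lambda^2+K\kappa\lambda+4|b_j|\big).$$
Using $r_j^\eta\ge r_j+\eta$ and $\int_0^{K\kappa}r(r+\eta)^{-2}dr\le K\log n$, we obtain the lemma with
$$\epsilon_n=4\kappa^{-2}+Ke^{-\lambda^2+K\kappa\lambda}\log n.$$
For small $c$, we have $\lambda^2-K\kappa\lambda\ge\lambda(\lambda+\lambda_n)/2$. This exceeds $\lambda_n^2=\log\log n$ by a diverging amount, so $\epsilon_n\to0$. ∎

**Proof of Lemma 12.** *The resolvent is small.* Let $X=\frac1n\operatorname{tr}(L+\eta)^{-2}$ and $X_j=\frac1n\operatorname{tr}(L_j+\eta)^{-2}$. By interlacing, $X_j\le X$. We have $\sum_jp_jp_j^T=\frac n{n-1}P$, and block inversion gives
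$$\|(L+\eta)^{-1}p_j\|^2=(r_j^\eta)^{-2}\big(1+\|(L_j+\eta)^{-1}w_j\|^2\big).$$
Therefore
$$\frac X{1+X}\le\frac1n\sum_j(r_j^\eta)^{-2}\,\frac{1+\|(L_j+\eta)^{-1}w_j\|^2}{1+X_j}.$$
The last fraction is $\mathcal F_j$-measurable, and $\mathcal E\subset\mathcal E_j$. Apply Lemma 11, then Cauchy–Schwarz and (14) with $U=(L_j+\eta)^{-1}$. This gives $\mathbb Q[1_{\mathcal E}X/(1+X)]\le K\epsilon_n$. Hence $X\to0$ in $\mathbb Q$-probability.

*The terms $\Sigma_j$ concentrate.* Let $\chi_j=\frac1{2n}\operatorname{tr}L_j^{-1}$ and $Z_j=\sqrt n(\Sigma_j-\chi_j)$. Condition on $\xi$, $(\mu_k)_{k\ne j}$ and $\Pi_jB\Pi_j$, and work on $\mathcal E_j\cap\{X_j\le1\}$. There $L_j\succeq\eta$, so $\operatorname{tr}L_j^{-2}\le4n$ and $\chi_j\le1$.

Integrate out $\mu_j$, using (4) and (15). The pair $(p_j^TBp_j,\Pi_jBp_j)$ then has the Gaussian density from (13), multiplied by $\psi(\Sigma_j)$, where
$$\psi(s)=\int\big((1-\tfrac1n)u-s\big)_+\,e^{-(1-\frac1{2n})(u-u_0)^2}du,\qquad|u_0|\le K\lambda.$$
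The function $\psi$ is decreasing and log-concave, and $|(\log\psi)'(s)|\le K\lambda$ for bounded $s$.

Under the Gaussian factor alone, $b_j$ has bounded sub-Gaussian norm and $Z_j$ has bounded sub-exponential norm. The second claim follows from (4) and Bernstein's inequality for the Gaussian quadratic form $w_j^TL_j^{-1}w_j$, since $\|L_j^{-1}\|_F\le2\sqrt n$, $\|\nu\|\le K/\sqrt n$ and $\lambda\le\sqrt n$.

Choose $s_0=\chi_j+K/\sqrt n$ so that $\Sigma_j\le s_0$ with Gaussian probability at least $1/2$. The normalizing constant is then at least $\psi(s_0)/2$. Bounding $\log\psi$ by its tangent at $s_0$, the density relative to the Gaussian factor is at most
$$2\exp\big(K\lambda(|Z_j|+K)/\sqrt n\big).$$
Since $\lambda=o(\sqrt n)$, Hölder's inequality gives $\mathbb Q[Z_j^2e^{4|b_j|}\mid\cdot\,]\le K$. Combining this with Lemma 11,
$$\mathbb Q\Big[1_{\mathcal E\cap\{X\le1\}}\sum_j\frac{(\Sigma_j-\chi_j)^2}{(r_j^\eta)^2}\Big]\le K\epsilon_n.\tag{16}$$

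*Conclusion.* On $\{X\le1\}$ we have $\lambda_{\min}(L)\ge\frac12n^{-1/2}$ and $L^{-1}\preceq2(L+\eta)^{-1}$. Hence $r_j\ge r_j^\eta/2$ and $\sum_jr_j^{-2}\le8nX$.

Set $\chi=\frac1{2n}\operatorname{tr}L^{-1}$, which is at most $1$. Interlacing gives $0\le\chi-\chi_j\le n^{-1/2}$. Put $\theta_j=|\Sigma_j-\chi_j|+n^{-1/2}$. By (16), with probability $1-o(1)$,
$$\sum_j\theta_j^2/r_j^2=o(1),\qquad\sum_jr_j^{-2}=o(n).$$
In particular $\theta_j\le r_j/2$ for all $j$, and (4) gives $s_j\ge r_j-\theta_j\ge r_j/2$. This proves the first two claims in (7). For the third, Cauchy–Schwarz gives
$$\frac1{2n}\sum_j\frac1{s_j}\le\frac1{2n}\sum_j\frac1{r_j}+\frac1n\sum_j\frac{\theta_j}{r_j^2}=\frac n{n-1}\chi+o(n^{-1/2}).\qquad∎$$

**Proof of Lemma 13.** Suppose first that $\tau>1/32$ and (5) holds. Then $|\xi^*v|/n\le\rho+K/\lambda$, so $H(x)-H(x\circ v)\ge c\lambda n-Kn$. This exceeds $n\tau^3/16$.

For smaller $\tau$, condition on $(\xi,\mu)$ such that $\|\xi^\perp\|\le K\sqrt n/\lambda$ and (7) holds. Fix a valid $\chi$ as a function of $\mu$. We may assume $\epsilon\ge n^{-1/4}$.

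Let $u_0=1/(8\epsilon\sqrt n)$, so that $u_0\le\min_js_j/8$. Consider the scales $u=2^ku_0\le1/16$. Define $\mathcal T_{u_0}=\{v:0<\tau\le u_0\}$, and $\mathcal T_u=\{v:u/2<\tau\le u\}$ for $k\ge1$. These sets cover $0<\tau\le1/32$. With $Y$ as in (13), let
$$\Phi_u(Y)=\sup_{v\in\mathcal T_u}\frac{(Pv)^*Y(Pv)+\frac\lambda n|(\xi^\perp)^*v|^2-(Pv)^*\operatorname{diag}(\mu)(Pv)}{\|Pv\|^2}.$$
By (8), it suffices to show that $\Phi_u\le-u/4$ at all scales.

*Removing the determinant.* The function $\Phi_u$ is convex, $1$-Lipschitz, and nondecreasing in the semidefinite order. Integration by parts in (13) shows that the conditional mean of $Y$ is that of $-L^{-1}/n$, which is negative semidefinite. By (F2), the conditional mean of $\Phi_u(Y)$ is at most $\mathbb E\Phi_u(Y_0)$, where $Y_0$ has density proportional to $e^{-n\|Y_0\|_F^2/2}$.

*Comparison.* For unit vectors $a,a'$ orthogonal to $\mathbf 1$,
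$$\mathbb E(a^*Y_0a-a'^*Y_0a')^2=\tfrac2n(1-|a^*a'|^2)\le\tfrac2n\|a-a'\|^2.$$
By (F1), we may replace $a^*Y_0a$ by $\frac2{\sqrt n}\operatorname{Re}g^*a$, with $g$ a standard complex Gaussian vector. Writing $\tilde\tau=\|Pv\|/\sqrt n\le\tau$, the numerator becomes
$$\mathcal N=2\tilde\tau\operatorname{Re}g^*Pv+\tfrac\lambda n|(\xi^\perp)^*v|^2-\sum_j\mu_j|v_j-\rho|^2.$$
Set
$$\Delta=v-\mathbf 1,\qquad\beta=\tfrac\lambda n(\xi^\perp)^*\Delta,\qquad h=\tilde\tau g+\beta\xi^\perp.$$
Then $|\beta|\le K\tau$ and $|h_j|\le K\tau(1+|g_j|)$. Also $Pv=\Delta+\frac{\tau^2}2\mathbf 1$ and $|v_j-\rho|^2\ge\rho|\Delta_j|^2$. Hence
$$\mathcal N\le\sum_j\Big[2\operatorname{Re}(\bar h_j\Delta_j)-(\rho s_j-u)|\Delta_j|^2\Big]-(u+\rho\chi)n\tau^2-\frac{n|\beta|^2}\lambda+\tau^3|\mathbf 1^Tg|.\tag{17}$$

*One coordinate.* Put $s=\rho s_j$ and $q=|h_j|+u$. Since $\operatorname{Re}\Delta_j=-|\Delta_j|^2/2$, the $j$th bracket in (17) is at most
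$$2|\operatorname{Im}h_j||\Delta_j|-(s-q)|\Delta_j|^2.$$
If $q\le s/2$, this is at most $(\operatorname{Im}h_j)^2/s+2q|h_j|^2/s^2$. If $q>s/2$, it is at most $8q\le32q^3/s^2$.

In the second case $q\le K\tau(1+|g_j|)$. Indeed, if $u>u_0$ then $u\le2\tau$. If $u=u_0$ then $u\le s/4$, which forces $q\le2|h_j|$. So in all cases the bracket is at most
$$\frac{(\operatorname{Im}h_j)^2}{\rho s_j}+Ku\tau^2\,\frac{(1+|g_j|)^3}{s_j^2}.$$

*Summation.* Expand $(\operatorname{Im}h_j)^2$ using $h=\tilde\tau g+\beta\xi^\perp$. Since $|\xi_j^\perp|\le2$, (7) gives $\sum_j|\xi_j^\perp|^2/s_j\le K\epsilon n/\lambda$. The terms quadratic in $\beta$ are therefore absorbed by $-n|\beta|^2/\lambda$.

By (7), $\sum_j(\operatorname{Im}g_j)^2/s_j$ has mean at most $n\chi+\sqrt n$. Also $\chi(1/\rho-\rho)\le2u^2$. Thus $\mathcal N\le n\tau^2(-u+2u^2+KZ)$, where
$$Z=\frac1{\sqrt n}+\frac{|\mathbf 1^Tg|}n+\frac1n\Big|\sum_j\frac{(\operatorname{Im}g_j)^2-\frac12}{s_j}\Big|+\frac1n\Big|\sum_j\frac{\xi_j^\perp\operatorname{Im}g_j}{s_j}\Big|+\frac un\sum_j\frac{(1+|g_j|)^3}{s_j^2}.$$
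The variable $Z$ does not depend on $v$, and $\mathbb EZ\le K(n^{-1/2}+\epsilon^2u)\le K\epsilon u$.

Since $1\le n\tau^2/\|Pv\|^2\le2$, the conditional mean of $\Phi_u$ is at most $-u+4u^2+K\epsilon u\le-u/2$. By (F2), $\Phi_u>-u/4$ has conditional probability at most $e^{-nu^2/32}$. The sum over scales is $o(1)$, because $nu_0^2\to\infty$. ∎

### Proofs for Section 2

**Proof of Theorem 4.** (a) If $\operatorname{dist}(y,\hat x)\le\delta/8$, then $\operatorname{dist}(\mathcal Py,\hat x)\le\delta/4$. So we may assume $y\in\mathbb C_1^n$ and bound the probability that $\operatorname{dist}(y,\hat x)\le\delta/4$. Define
$$\Gamma_y=\max_{\operatorname{dist}(x,y)\le\delta/4}H(x)-\max_{\operatorname{dist}(x,y)\ge\delta/2}H(x).$$
On the event in question, $\Gamma_y\ge0$. Of any two points at distance at least $\delta$, one is at distance at least $\delta/2$ from $y$. So $\Gamma(\delta)\ge\Gamma_y$ on that event.

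Let $G_t$ be the normalized noise of $C_t$. We can write $G=\sqrt{1-t}\,G_t+\sqrt t\,G''$, where $G''$ is a copy of $G$ independent of $(G_t,y)$. Condition on $(G_t,y)$ and on the components of $G''$ orthogonal to $yy^*/n$. The remaining coordinate is $N(0,1/n)$. Increasing it by $s$ increases $H(x)$ by
$$\tfrac12sn\sqrt t\,\big(1-\tfrac12\operatorname{dist}(x,y)^2\big)^2.$$
So $\Gamma_y$ increases at rate at least $cn\sqrt t\,\delta^2$, and
$$\mathbb P(0\le\Gamma_y<T)\le\frac{KT}{\delta^2\sqrt{tn}}.$$
Add the bound of Theorem 3 and take $T=(tn)^{1/4}$.

(b) The Hermite expansion gives
$$\mathbb E\|f(C)-f(C_t)\|^2\le2\big(1-(1-t)^{D/2}\big)Mn\le2tDMn.$$
Apply Markov's inequality, and part (a) with $y=f(C_t)$. The success probability is at most $K\delta^{-2}\big((tn)^{-1/4}+tDM\big)$. Take $t=n^{-1/5}(DM)^{-4/5}$. ∎

**Proof of Theorem 5.** (a) It remains to treat $\lambda>n^{2/5}$. With high probability, $\|G\|\le K$ and $\|G\mathbf 1\|_\infty\le K\sqrt{\log n}$. By the deterministic part of the proof of Lemma 10, every second-order critical point satisfies (5), and $\|x-\mathbf 1\|\le K\sqrt n/\lambda$ after a rotation.

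Hence $\|Gx\|_\infty\le Kn^{1/10}$, and so $\mu_j\ge\lambda/2$ for all $j$. By (8),
$$H(x)-H(x\circ v)\ge\tfrac12(\lambda/2-K)\|Pv\|^2\ge n\tau^3/16.$$
Thus $x$ is the global maximum, and (1) holds.

(b) Suppose (1) holds. Let $x'$ be a maximizer for $A+E$, and let $\tau=\operatorname{dist}(x',\hat x)$. Then
$$n\tau^3/16\le\tfrac12(x'^*Ex'-\hat x^*E\hat x)\le n\tau\|E\|,$$
so $\tau\le4\|E\|^{1/2}$. Take $E=G_t-G$, whose norm is at most $K\sqrt t$ with high probability. This proves the first claim.

For the second, let $u(G)$ be the MLE with phase chosen so that $\mathbf 1^Tu\ge0$. Work on the event that (1) holds and $\|G\|\le K$. There $\mathbf 1^Tu(G)\ge n/2$, so fixing the phase in this way costs only a constant factor:
$$\|u(G_t)-u(G)\|\le K\sqrt n\,\|G_t-G\|^{1/2}.$$
Hence $u_t=\mathbb E[u(G_t)\mid G]$ is within $Kt^{1/4}\sqrt n$ of $u(G)$ on this event.

Let $f$ be the Hermite truncation of $u_t$ at degree $D$. It depends only on the off-diagonal entries, and satisfies $\mathbb E\|f\|^2\le n$ and $\mathbb E\|f-u_t\|^2\le(1-t)^Dn$. Take $t=D^{-1/2}$ and apply Markov's inequality. ∎
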